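# First ray connections between Hubbard trees are periodic or Sturmian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mate a fixed quadratic polynomial with one that moves along a vein of the Mandelbrot set. Sodré proved that if the fixed polynomial is postcritically finite, then the first ray connection between the Hubbard trees appears at a parabolic parameter or at the tip of the vein. We allow the fixed parameter to be any point of any vein. Exactly one new case arises, in which both critical values have Sturmian combinatorics. We describe the two-parameter connection locus near every such pair, and we show that the new case occurs for uncountably many real parameters. This answers two questions of Sodré.

## 1. Introduction

Let $f_c(z)=z^2+c$. Let $\sigma$ denote both doubling on $\mathbb T=\mathbb R/\mathbb Z$ and the shift on binary sequences. A *tip* is a Misiurewicz parameter $t$ with a single external angle $\theta_t$. A *vein* is the regulated arc $V=[0,t]$ in the Mandelbrot set, ordered by $\prec$ from $0$ to a tip $t$. Every postcritically finite (PCF) parameter lies on a vein.

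For $c$ on a vein, let $T_c$ be the generalized Hubbard tree, and let $A_c\subset\mathbb T$ be the set of angles whose rays land on it. In the formal mating $f_{c_1}\sqcup f_{c_2}$, the ray of $f_{c_1}$ at angle $x$ is glued to the ray of $f_{c_2}$ at angle $-x$. A *ray connection* between the trees is a chain of such glued rays. It is *direct* if it consists of one ray. Biaccessible points eventually map into the trees, so a ray connection exists exactly when a direct one does. For veins $V_1,V_2$, the pairs with a ray connection therefore form the set
$$E=\{(c_1,c_2)\in V_1\times V_2:\ A_{c_1}\cap(-A_{c_2})\neq\emptyset\}.$$

### Previous results

Milnor [M2] and Jung [J2] analysed ray connections in particular families of matings. The best general result is due to Sodré [So, Theorem 1.1]. He proved that **if $c_2$ is PCF**, then one of cases 1–3 of Theorem A below holds. For general $c_2\in V_2$ he proved that the slice $\{c:(c,c_2)\in E\}$ is empty or a closed arc, and that $E$ is closed [So, §11]. He asked whether the first point of this arc must be parabolic, and what $E$ looks like when both parameters vary [So, Question 6].

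### New results

For $\rho\in[0,1]$ put
$$s_\rho=\big(\lfloor (n+1)\rho\rfloor-\lfloor n\rho\rfloor\big)_{n\ge1},$$
and let $C_\rho$ be the closure of its shift orbit. A *substitution* $\tau$ replaces $0$ and $1$ by two nonempty binary words.

Call $(p_1,p_2)$ a *Sturmian pair* if each of the two critical values belongs to an infinite minimal set of its polynomial, and they have external angles $\theta_1,\theta_2$ with binary expansions
$$\theta_1=0.u_1\tau(s_\rho),\qquad -\theta_2=0.u_2\tau(s_\rho).\tag{1}$$
Here $u_1,u_2$ are finite words, $\tau$ is a substitution and $\rho$ is irrational. In particular, a ray joins the two critical orbits.

**Theorem A.** *Let $V_1$ be a vein with tip $t_1$, and let $c_2$ be any parameter on any vein. Exactly one of the following holds. In cases 2–4 there is $p\in V_1$ such that $T_c$ and $T_{c_2}$ have a ray connection if and only if $c\succeq p$.*

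1. *There is no ray connection between $T_c$ and $T_{c_2}$ for any $c\in V_1$.*
2. *$p=t_1$, and the angles of all direct connections lie in the grand orbit of $\theta_{t_1}$.*
3. *$p$ is parabolic, and one of its two external angles gives a direct connection for every $c\succeq p$.*
4. *$(p,c_2)$ is a Sturmian pair.*

The sequences $s_\rho$ have only $O(n^2)$ different prefixes of length $n$. Hence the angles in (1) form a set of Hausdorff dimension zero. Sodré's trichotomy thus holds, simultaneously for all veins $V_1$, whenever $c_2$ has no external angle in this set. It also holds whenever the critical point of $f_{c_2}$ is not uniformly recurrent.

A *corner* is a minimal element of $E$ in the product order. We will see that $E$ is the union of the quadrants $[p_1,t_1]\times[p_2,t_2]$ over its corners $(p_1,p_2)$.

**Theorem B.** *Let $(p_1,p_2)$ be a corner of $E$, for any two veins. Either there is a periodic direct connection and each $p_j$ is parabolic or a tip, or $(p_1,p_2)$ is a Sturmian pair.*

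*In the second case, $\tau$ and $\rho$ in (1) can be chosen so that there is a family of corners $\kappa(r)$, defined for all $r$ near $\rho$, with the following properties.*

- *$\kappa$ is continuous at $\rho$, and $\kappa(\rho)=(p_1,p_2)$.*
- *The first coordinate of $\kappa$ is strictly decreasing and the second is strictly increasing.*
- *The angles $0.\tau(w)$, $w\in C_r$, give direct connections at $\kappa(r)$. This corner is Sturmian exactly when $r$ is irrational.*
- *Every corner sufficiently close to $(p_1,p_2)$ belongs to the family.*

So near any Sturmian corner, $E$ is bounded by an infinite staircase with one step for each rational rotation number. The next theorem shows that this happens, so case 4 cannot be removed from Theorem A. View $C_\rho$ as a subset of $[0,1]$, with minimum $m_\rho$ and maximum $M_\rho$.

**Theorem C.** *Let $V_1$ be the vein to $i$ and $V_2$ the real vein. The corners of $E$ are exactly the pairs $(p_\rho,q_\rho)$ with $\frac13\le\rho\le\frac12$, where $p_\rho$ has external angle $M_\rho/4$ and $q_\rho$ has external angles $(1\pm m_\rho)/2$.*

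*In particular, for each irrational $\rho\in(\frac13,\frac12)$, the first ray connection with $T_{q_\rho}$ appears at the parameter with angle $0.001s_\rho$, which is neither parabolic nor a tip.*

The main tool is Theorem 2, on expanding maps with holes. For the doubling map with a single hole around $1/2$, Sturmian staircases are well known; see [BS, GS]. Our task is to extract this structure from holes with many components, including the case where return maps may reverse orientation. The use of first returns is inspired by the cross sections of [So]. We do not treat parameters outside veins, whose Hubbard trees can be infinite.

## 2. Background

A *cycle* is a periodic orbit, and "preperiodic" includes periodic. A *minimal set* is a nonempty compact invariant set in which every orbit is dense. Convergence of compact sets is in the Hausdorff metric.

### Veins

Let $V=[0,t]$ be a vein. A parameter is *geometrically infinite* if it is not hyperbolic, parabolic or Misiurewicz. We use the following standard facts from [DH], [Th, §II.6], [M1] and [J1, Proposition 4.8]; see also [So, §§2, 7].

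**(F1)** For $c\in V$ the Julia set is locally connected, with landing map $\gamma_c$. The set $T_c$ is a compact forward invariant finite tree, whose endpoints are $c$ and some of its iterates. Cut points of $T_c$ in the Julia set are biaccessible, and every biaccessible point eventually maps into $T_c$. An angle is rational exactly when it lands at a preperiodic point. A point that is neither preperiodic nor precritical has at most two angles.

Hyperbolic parameters are dense in $V$. The set $A_c$ is constant on each hyperbolic component together with its root, and it is empty in the main cardioid.

**(F2)** For $c\neq t$ let $I_c\subset(0,1)$ be the open *minor arc*. For hyperbolic or parabolic $c$ this is the characteristic arc, which is $(0,1)$ in the main cardioid. Otherwise it is the arc between the smallest and largest angles of the critical value. Put $I_t=\emptyset$. For $c\ne t$:

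- $\theta_t\in I_c$, and $A_c\cap I_c$ contains only strictly preperiodic angles.
- The endpoints of each of the two arcs of $\mathbb T\setminus\sigma^{-1}(\overline{I_c})$ land together for $f_c$, if $c$ is outside the main cardioid.
- If $c\prec d$, then $\overline{I_d}\subset I_c$, unless both parameters belong to one hyperbolic component with its root, in which case $I_d=I_c$.
- If $c$ is parabolic or geometrically infinite, the two rays of $\partial I_c$ land together for every $d\succeq c$.
- If $c$ is geometrically infinite, the critical value has exactly two angles, and $d\mapsto I_d$ is continuous at $c$. (An irrational leaf of the quadratic minor lamination is a two-sided limit of periodic leaves.)

By the external angles of a parabolic or geometrically infinite parameter $c$ we mean the points of $\partial I_c$.

**(F3)** A cycle of angles landing at biaccessible points of $f_c$, $c\in V$, meets $\partial I_p$ for some parabolic $p\preceq c$. Suppose two irrational rays land together for $f_t$, their shorter arc contains $\theta_t$, and no forward image of the pair is shorter. Then this arc is $I_p$ for a geometrically infinite $p\in V$.

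**(F4)** If $\sigma^nx$ and $\sigma^ny$ lie in the same component of $\mathbb T\setminus\sigma^{-1}(\theta_t)$ for every $n\ge0$, then $\gamma_t(x)=\gamma_t(y)$.

**(F5)** For PCF $c\ne0$ there is a finite union $\Phi_c$ of open arcs with rational endpoints such that $A_c$ is the set of angles whose orbit avoids $\Phi_c$ ([Li, Lemma 3.10]; [So, §2.2]).

We also need one fact about matings.

**(F6)** If two PCF parameters are not in conjugate limbs, their formal mating has no infinite or cyclic chain of rays. Indeed, the topological mating exists by the Rees–Shishikura–Tan theorem [Ta, Sh], and this excludes such chains by a result of Epstein [PM]. See [J2, Theorem 2.3 and Proposition 2.5].

### Rotation sets

Order binary sequences lexicographically. The following facts are classical; see [BS] and [Lo, Chapter 2].

The set $C_\rho$ is minimal, and it is finite exactly when $\rho$ is rational. Both $\min C_\rho$ and $\max C_\rho$ increase strictly with $\rho$. For irrational $\rho$ they equal $0s_\rho$ and $1s_\rho$, and $C_r\to C_\rho$ as $r\to\rho$. For each sequence $u$, the set
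$$\Sigma(u)=\{w:\ 0u\le\sigma^nw\le1u\text{ for all }n\ge0\}$$
contains exactly one minimal set. The minimal sets arising in this way are the $C_\rho$. If $C_\rho\subset\Sigma(u)$ and $\rho$ is irrational, then $u=s_\rho$ and $\Sigma(u)=C_\rho$.

In particular, the interval $[\min C_\rho,\max C_\rho]$ contains no minimal set other than $C_\rho$.

**Lemma 1.** *Let $\Omega$ be a nonempty closed shift-invariant set. Then $[\min\Omega,\max\Omega]$ contains some $C_\rho$. If this interval contains no cycle, then $\Omega=C_\rho$ with $\rho$ irrational.*

*Proof.* We may assume that $\Omega$ contains no constant sequence. Then $\min\Omega=0u$ and $\max\Omega=1v$ for some $u,v$. If $v\le u$, then $\Omega\subset\Sigma(u)$, and both claims follow. If $u<v$, choose an eventually constant $w\in[u,v]$. The minimal set of $\Sigma(w)$ is then a finite $C_\rho$ inside $[0u,1v]$. ∎

## 3. Holes with at most two non-preperiodic contact points

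A *Markov system* consists of a circle or finite tree $\Gamma$, a continuous map $F:\Gamma\to\Gamma$, and a nonempty finite forward invariant set $S$ containing all endpoints and branch points. We require that $F$ be injective on each component of $\Gamma\setminus S$. We also require that the diameters of the components of $\Gamma\setminus F^{-n}S$ tend uniformly to zero.

These components are open arcs, called *pieces of depth $n$*. Two pieces are nested or disjoint. The map $F$ sends a piece of depth $n\ge1$ homeomorphically onto a piece of depth $n-1$. Our examples are $\sigma$ on $\mathbb T$, with $S=\{0,\frac12\}$, and $f_t$ on $T_t$ for a tip $t$, with $S$ consisting of the critical orbit and the branch points.

**Theorem 2.** *In a Markov system, let $H$ be an open set with finite boundary that meets all but finitely many cycles. Let $X\subset\Gamma\setminus H$ be a nonempty forward invariant set without preperiodic points. Call the non-preperiodic points of $\partial H\cap\overline X$ barriers. Assume that there are at most two barriers, and that every orbit in $X$ accumulates at every barrier.*

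*Then there are exactly two barriers. Label them $b_1,b_2$ in either order. After enlarging $S$, there are an oriented piece $K$, disjoint subpieces $K_0<K_1$, integers $n_0\ge1$ and $n_1>m\ge1$, and an irrational $\rho$, with the following properties.*

**(a)** *The first return map to $K$ on $K_j$ is an increasing homeomorphism $g_j=F^{n_j}:K_j\to K$.*

**(b)** *Let $\pi(w)$ be the unique point of $\bigcap_n g_{w_1}^{-1}\cdots g_{w_n}^{-1}(\overline K)$. Then $\overline X\cap K=\pi(C_\rho)\subset K_0\cup K_1$.*

**(c)** *We have $b_1=\pi(0s_\rho)$ and $b_2=F^m(b^*)$, where $b^*=\pi(1s_\rho)$. Moreover $K\cap H=\{x<b_1\}$ and $K\cap F^{-m}H=\{x>b^*\}$.*

**(d)** *The piece $F^mK_1$ is disjoint from all the other pieces $F^iK_j$ with $0\le i<n_j$.*

*In particular, every orbit in $X$ eventually enters an infinite minimal set.*

*Proof.* **Step 1: deep pieces.** Add to $S$ the orbits of the preperiodic points of $\partial H$. Call a piece *deep* if it meets $X$ and has depth at least $N$. Choose $N$ so large that:

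- a deep piece contains no point of $\partial H$, except possibly one barrier;
- if a deep piece contains a barrier, every cycle meeting its closure also meets $H$.

A deep piece without a barrier is disjoint from $H$, and so is its closure. If a deep piece $Q$ contains a barrier $b$, then $Q\cap H$ is exactly one of the two components of $Q\setminus\{b\}$.

**Step 2: branches.** Let $Q$ be a deep piece of depth $k$. Suppose that $n\ge1$ is the first time at which $F^nx\in Q$. The piece of depth $k+n$ containing $x$ is its *entry piece* for $Q$. It is mapped homeomorphically onto $Q$ by $F^n$. Its intermediate images are deeper than $Q$ and contain points outside $Q$, so they are disjoint from $Q$. Thus the entry time is constant on each entry piece, and two entry pieces are equal or disjoint.

A *branch* of $Q$ is the entry piece $B$ of a point of $X\cap Q$. If its entry time is $n$, its *floors* are $B,FB,\dots,F^{n-1}B$. They are deep, they are distinct entry pieces, and only $B$ meets $Q$. We say that $B$ *passes through* a barrier if some floor contains it.

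If an orbit in $X$ visits $Q$ infinitely often, then $Q$ has at least two branches. Indeed, pieces shrink, so a point that always returns through the same branch is periodic.

Given a finite sequence of branches, the points that follow it form a piece which an iterate of $F$ maps homeomorphically onto $Q$. The closure of this piece contains a periodic point whose orbit lies in the closures of the floors involved.

Suppose there are no barriers. Take a deep piece visited infinitely often by an orbit in $X$, and two of its branches $B,B'$. The sequences $B^kB'$ give infinitely many disjoint pieces. Hence they give infinitely many cycles avoiding $H$, a contradiction.

Now let $Q$ be a deep piece containing a barrier $b$. We record two properties.

**(P1)** *Every branch of $Q$ passes through a barrier.* Otherwise the fixed point of its return map would give a cycle that meets $\overline Q$ and avoids $H$.

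**(P2)** *If a branch $D$ contains $b$ and passes through no other barrier, its return map $g$ is increasing.* To see this, orient $Q$ so that $Q\cap H=\{x<b\}$. Let $\xi\in\overline D$ be a fixed point of $g$. Its cycle meets $H$ and can do so only at $\xi$, so $\xi<b$. For $x\in X\cap D$ we get $x>\xi$ and $g(x)>\xi=g(\xi)$.

The piece $Q$ has a branch that does not contain $b$. By (P1), there is a second barrier.

**Step 3: a piece with exactly two branches.** Let $Q$ be the piece of depth $N$ containing $b_2$. One of its branches passes through $b_1$. Let $K$ be the floor containing $b_1$, and let $m$ be its entry time to $Q$. Then $F^m:K\to Q$ is a homeomorphism, and $K\cap Q=\emptyset$.

Similarly, some branch of $K$ passes through $b_2$. Let $J\subset Q$ be the entry piece for $K$ containing $b_2$. Consider any branch $B$ of $K$ passing through $b_2$, so that one of its floors is $F^iB=J$. Clearly $i\ge m$. We claim that $i=m$.

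Suppose that $i>m$, and take $x\in X\cap B$. Let $y$ be the last point of the orbit of $x$ in $Q$ before time $i$. Let $D$ be the branch of $Q$ containing $y$, with return map $g=F^d$. Then $g(y)=F^ix\in J$.

The orbit of $x$ does not visit $K$ at times $1,\dots,i$, so $K$ is not a floor of $D$. Therefore all floors of $D$ are disjoint from $K$, and $D$ does not pass through $b_1$. By (P1) and (P2), $D$ contains $b_2$ and $g$ is increasing.

Orient $Q$ so that $b_2=\min(\overline X\cap Q)$. Then
$$b_2\le g(b_2)\le g(y).$$
The arc $J$ contains both $b_2$ and $g(y)$, so it contains $g(b_2)$. Thus $b_2$ and $F^db_2$ have the same entry time to $K$. This is impossible, because none of $Fb_2,\dots,F^db_2$ lies in $K$. The claim follows.

Hence $K_1=(F^m|_K)^{-1}(J)$ is the only branch of $K$ passing through $b_2$. By (P1), any other branch contains $b_1$. So $K$ has exactly two branches, $K_1$ and $K_0\ni b_1$. This also proves (d).

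**Step 4: the return map.** Orient $K$ so that $K\cap H=\{x<b_1\}$. Since $K_1$ meets $X$, we have $K_0<K_1$. Define $b^*\in K_1$ by $F^mb^*=b_2$. The set $K\cap F^{-m}H$ is a component of $K\setminus\{b^*\}$ disjoint from $X$. Since $K_0$ meets $X$, this component is $\{x>b^*\}$. Thus $X\cap K\subset[b_1,b^*]$.

Only two floors meet $H$, namely $K_0$ and $J$. A cycle of the return map contained in $[b_1,b^*]$ would therefore give an $F$-cycle that meets $K$ and avoids $H$. So there is no such cycle.

In particular, a fixed point $\xi\in\overline{K_1}$ of $g_1$ satisfies $\xi>b^*$. For $x\in X\cap K_1$, both $x$ and $g_1(x)$ are less than $\xi$, so $g_1$ is increasing. By (P2), so is $g_0$. This proves (a), and shows that the continuous map $\pi$ is nondecreasing.

Let $\Omega$ be the closure of the set of return itineraries of points of $X\cap K$. Then $\pi(\Omega)=\overline X\cap K\subset[b_1,b^*]$. Hence $[\min\Omega,\max\Omega]$ contains no cycle. By Lemma 1, $\Omega=C_\rho$ with $\rho$ irrational, which gives (b).

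Finally, an orbit starting in $X\cap K$ accumulates at $b_2$. By (d), it reaches $J$ only from $K_1$. Hence $b^*\in\overline X$. So $b_1$ and $b^*$ are the extreme points of $\pi(C_\rho)$, which gives (c). ∎

## 4. The height of a minimal set

Fix a vein $V=[0,t]$. Let $P_t$ be the cycle into which $\theta_t$ falls.

By (F1), an irrational $x\in A_t$ lands in the interior of an edge of $T_t$, together with exactly one other angle $\iota x$. The involution $\iota$ commutes with $\sigma$. It is also continuous. Indeed, if $x_n\to x$, every limit of $\iota x_n$ is $x$ or $\iota x$. It cannot be $x$, since each pair $x_n,\iota x_n$ separates the finite set of postcritical angles. Consequently, if $Y\subset A_t$ is an infinite minimal set, then $\iota Y$ is minimal, and it is equal to or disjoint from $Y$.

**Lemma 3.** *If $c\in V$ and $x\in A_c$ is irrational, then some iterate of $x$ lies in $A_t$.*

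*Proof.* Assume $c\ne t$. By (F1), it suffices to show that an iterate of $x$ lands at a biaccessible point of $f_t$. If the orbit of $x$ meets $\partial I_c$, this follows from (F2).

Otherwise the orbit of $\gamma_c(x)$ is infinite and avoids $c$. After replacing $x$ by an iterate, $\gamma_c(x)$ is not an endpoint of $T_c$, so it has a second angle $y$. By (F2), the orbits of $x$ and $y$ avoid $\overline{I_c}$. Ray pairs do not cross, so $\sigma^nx$ and $\sigma^ny$ always lie in the same arc of $\mathbb T\setminus\sigma^{-1}(\overline{I_c})$. Since $\theta_t\in I_c$, (F4) gives $\gamma_t(x)=\gamma_t(y)$. ∎

**Lemma 4.** *Let $Y$ be a minimal set contained in $A_d$ for some $d\in V$. There is $h(Y)\in V$ such that*
$$Y\subset A_c\iff c\succeq h(Y)\qquad(c\in V).$$
*We have $h(P_t)=t$. If $Y\ne P_t$, then $h(Y)$ is parabolic when $Y$ is finite, and geometrically infinite when $Y$ is infinite. In both of these cases $Y$ meets $\partial I_{h(Y)}$, and*
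$$c\succeq h(Y)\iff Y\cap I_c=\emptyset.\tag{2}$$

*Proof.* Exclude for the moment the case $(Y,d)=(P_t,t)$. We find $p\in V$ of the stated type with $Y\cap\partial I_p\ne\emptyset$.

If $Y$ is finite, it lands at cut points of $T_d$ or at iterates of a biaccessible preperiodic critical value. These points are biaccessible, so (F3) supplies $p$.

If $Y$ is infinite, then $Y\subset A_t$ by Lemma 3. We use Thurston's shortest-leaf argument. Choose $y\in Y$ minimizing the distance $\delta$ between $y$ and $\iota y$, and let $G$ be the shorter arc between them. Since $\sigma Y=Y$, this pair is the image of another such pair. That pair has length $\delta/2$ or $(1-\delta)/2$, so by minimality it has length $(1-\delta)/2$. It cannot cross the critical pair $\sigma^{-1}(\theta_t)$, and this forces $\theta_t\in G$. By (F3), $G=I_p$ with $p$ geometrically infinite.

Now let $c\succeq p$. By (F2), an angle of $Y$ lands at a biaccessible point of $f_c$. By (F1) and minimality, $Y\subset A_c$. Next, $Y\subset A_c$ implies $Y\cap I_c=\emptyset$ by (F2). Finally, $Y\cap I_c=\emptyset$ implies $c\succeq p$, because $\partial I_p\subset I_c$ for $c\prec p$. So the three conditions are equivalent, and $h(Y)=p$.

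The cycle $P_t$ does not land at biaccessible points of $f_t$. The argument above therefore shows that $P_t\not\subset A_d$ for $d\prec t$. ∎

Since $-A_c=A_{\bar c}$, we can remove the signs by conjugating the second vein. In Sections 5 and 6 we write $V=V_1$ and $V'=\overline{V_2}$, and primes refer to $V'$. Then
$$E=\{(c,c'):A_c\cap A_{c'}\ne\emptyset\}.$$
For a minimal set $Y\subset A_t\cap A_{t'}$, put $\mathbf h(Y)=(h(Y),h'(Y))$. Every nonempty compact invariant set contains a minimal set. Thus $(c,c')\in E$ exactly when $\mathbf h(Y)\preceq(c,c')$ for some $Y$.

This recovers the closedness of $E$. Suppose that $\mathbf h(Y_n)\preceq(c_n,c_n')\to(c,c')$, and let $Y$ be a minimal subset of a limit of the $Y_n$. Then $Y\subset A_t$, and $Y\subset A_d$ for every $d\succ c$. Hence $h(Y)\preceq c$, and likewise $h'(Y)\preceq c'$.

It follows that every point of $E$ lies above a corner. At a corner $(p,p')$, every minimal set $Y\subset A_p\cap A_{p'}$ satisfies $\mathbf h(Y)=(p,p')$.

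## 5. Proof of Theorem B

Let $(p,p')$ be a corner, and let $Y\subset A_p\cap A_{p'}$ be minimal. If $Y$ is finite, Lemma 4 gives the first alternative. Assume from now on that $Y$ is infinite. Then $p$ and $p'$ are geometrically infinite.

The veins $V$ and $V'$ enter different limbs. Otherwise, if $e$ is the root of the common limb, the parabolic pair $(e,e)$ would be the least element of $E$. So (F6) applies to the original tips. Applying $\iota$ and $\iota'$ alternately produces a chain of rays, and therefore

$$\text{no nonempty set of irrational angles in }A_t\cap A_{t'}\text{ is invariant under both }\iota\text{ and }\iota'.\tag{3}$$

**Step 1: $Y$ is the only minimal set in $A_p\cap A_{p'}$.** Another minimal set $U$ would also contain an endpoint of $I_p$ and an endpoint of $I_{p'}$. The endpoints of these arcs are exchanged by $\iota$ and $\iota'$ respectively. So $U=\iota Y=\iota'Y$, and $Y\cup U$ contradicts (3).

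Choose hyperbolic centers $q\succ p$ on $V$ and $q'\succ p'$ on $V'$. Put
$$H=\Phi_q\cup\Phi_{q'}\cup I_p\cup I_{p'},$$
and let $X$ be the compact set of angles whose orbits avoid $H$. By Lemma 4 and Step 1, $Y$ is the unique minimal subset of $X$. Thus every cycle meets $H$, the set $X$ contains no rational angle, and every orbit in $X$ accumulates at every point of $Y$. Also, $Y$ is disjoint from $\overline{\Phi_q\cup\Phi_{q'}}$, since the endpoints of these arcs are rational.

**Step 2: $\iota Y\ne Y$ and $\iota'Y\ne Y$.** By symmetry, it suffices to rule out $\iota Y=Y$. Suppose this holds. By (3), $\iota'Y\neq Y$, so $Y$ contains exactly one endpoint $b$ of $I_{p'}$. It contains both endpoints $a,\iota a$ of $I_p$. We reduce these three contact points to two by passing to the tree $T_t$.

The set $Z=\gamma_t(Y)$ is an infinite minimal set, and $\gamma_t^{-1}(Z)=Y$. The two rays at a point of $Z$ divide the plane into two sides, each containing one local half of the tree. Let $N_1\subset T_t$ be a short open arc starting at $\gamma_t(a)$, on the side containing the rays of $I_p$. Let $N_2\subset T_t$ be a short open arc starting at $\gamma_t(b)$, on the side containing the rays of $I_{p'}$ close to $b$.

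If these arcs are short enough, their closures meet $Z$ only at their starting points. Otherwise, by continuity of $\iota$, angles of $Y$ would approach $a$ from within $I_p$, or $b$ from within $I_{p'}$. This contradicts (2).

Let $W$ be a small closed neighbourhood of $Z$ in $T_t$ with finite boundary. A cycle of $f_t$ contained in $W$ is the landing set of a cycle of angles lying near $Y$. This cycle of angles meets $H$ but avoids $\Phi_q\cup\Phi_{q'}$. So it meets $I_p$ near $a$ or $\iota a$, or it meets $I_{p'}$ near $b$. The corresponding landing point lies in $N_1\cup N_2$.

Thus every cycle in $T_t$ meets $N_1\cup N_2\cup(T_t\setminus W)$. Theorem 2 applies to this open set and the invariant set $Z$. It gives an oriented arc $K$ meeting $Z$, such that the first return of each point of $Z\cap K$ is through an increasing branch.

Each point of $Z\cap K$ has one ray on the left of $K$ and one on the right. The left angles and the right angles form two disjoint nonempty open subsets of $Y$. Each return branch is locally conformal and preserves the direction of $K$, so it sends left rays to left rays. The orbit of a left angle therefore never visits a right angle. This contradicts the minimality of $Y$.

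**Step 3: the corner is Sturmian.** By Step 2, $Y$ contains exactly one endpoint $b_1$ of $I_p$ and exactly one endpoint $b_2$ of $I_{p'}$. The other two endpoints are not in $X$, since their orbit closures are minimal sets different from $Y$. So Theorem 2 applies to $H$ and $X$ on the circle. We adopt its notation.

Let $\tau(j)$ be the word formed by the first $n_j$ binary digits of the points of $K_j$. Then $\pi(w)=0.\tau(w)$ for $w\in C_\rho$, and more generally whenever the return orbit of $\pi(w)$ stays in $K$. By (c),
$$b_1=0.\tau(0)\tau(s_\rho),\qquad b_2=\sigma^m\big(0.\tau(1)\tau(s_\rho)\big).$$
Since $m<n_1$, this is (1). The critical values belong to the infinite minimal sets $\gamma_p(Y)$ and $\gamma_{p'}(Y)$. So the corner is a Sturmian pair.

By (b), $X\cap K=\pi(C_\rho)\subset Y$. By compactness, all orbits in $X$ enter $K$ within a bounded time. Hence
$$\sigma^nX\subset Y\quad\text{for some }n.\tag{4}$$

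**Step 4: nearby minimal sets.** We prove three statements.

*(i) If $U_n$ are minimal and $\mathbf h(U_n)\preceq(c_n,c'_n)\to(p,p')$, then $U_n\to Y$.*

Let $L$ be a limit of the $U_n$. Then $\sigma L=L$ and $L\subset A_q\cap A_{q'}$. By (2) and the continuity in (F2), $L$ avoids $I_p\cup I_{p'}$. So $L\subset X$, and (4) gives $L=Y$.

*(ii) If $U_n$ are minimal and $U_n\to Y$, then $\mathbf h(U_n)$ is eventually defined and tends to $(p,p')$.*

Eventually $U_n$ avoids $\Phi_q\cup\Phi_{q'}$, so its heights are defined and (2) applies to it. The set $Y$ meets $I_c$ for $c\prec p$, and it is disjoint from $\overline{I_c}$ for $c\succ p$. For each fixed $c$, the same holds for $U_n$ when $n$ is large. So $h(U_n)\to p$, and likewise $h'(U_n)\to p'$.

If a minimal set $U$ is close to $Y$, then $\emptyset\neq U\cap K\subset K_0\cup K_1$. Hence $U\cap K=\pi(\Omega_U)$, where the set $\Omega_U$ of return itineraries is a minimal subshift.

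*(iii) For minimal sets $U,\tilde U$ sufficiently close to $Y$,*
$$h(\tilde U)\preceq h(U)\iff\min\Omega_{\tilde U}\ge\min\Omega_U,$$
$$h'(\tilde U)\preceq h'(U)\iff\max\Omega_{\tilde U}\le\max\Omega_U.$$

By (ii) and (F2), $I_{h(U)}$ is close to $I_p$. We have $Y\cap\overline{I_p}=\{b_1\}$. So the endpoint of $I_{h(U)}$ lying in $U$ is close to $b_1$, and $\tilde U$ can meet $I_{h(U)}$ only close to $b_1$. By (b) and (c), $b_1=\min(Y\cap K)$, and near $b_1$ the arc $I_p$ lies below $b_1$ in the order of $K$. Hence that endpoint is $\min(U\cap K)$, and $\tilde U$ avoids $I_{h(U)}$ exactly when $\min(\tilde U\cap K)\ge\min(U\cap K)$. The first equivalence now follows from (2).

For the second, apply the same argument at $b_2$ in the arc $J=\sigma^mK_1$, ordered as $K_1$ is. Here $b_2=\max(Y\cap J)$, and (d) gives $U\cap J=\sigma^m(U\cap K_1)$ and the same identity for $\tilde U$.

**Step 5: the staircase.** For $r$ near $\rho$, let $Y_r$ be the forward orbit of the set $\pi(C_r)$. This is a minimal set, it is finite exactly when $r$ is rational, and $Y_r\to Y$ as $r\to\rho$. Put $\kappa(r)=\mathbf h(Y_r)$. By (ii), $\kappa$ is continuous at $\rho$. By (iii), its coordinates are strictly monotone as stated.

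Suppose that $r$ is close to $\rho$ and $\mathbf h(U)\preceq\kappa(r)$. By (i), $U$ is close to $Y$. By (iii), $\Omega_U\subset[\min C_r,\max C_r]$. Therefore $\Omega_U=C_r$ and $U=Y_r$. So $\kappa(r)$ is a corner. By Lemma 4 and Step 3, it is Sturmian exactly when $r$ is irrational.

Conversely, a corner close to $(p,p')$ equals $\mathbf h(U)$ for a minimal set $U$, which is close to $Y$ by (i). By Lemma 1, $[\min\Omega_U,\max\Omega_U]$ contains some $C_r$. The endpoints of this interval are close to $\min C_\rho$ and $\max C_\rho$, so strict monotonicity forces $r$ to be close to $\rho$. By (iii), $\kappa(r)\preceq\mathbf h(U)$. Equality holds because $\mathbf h(U)$ is a corner. ∎

## 6. Proof of Theorem A

Put $c'=\bar c_2$ and suppose that case 1 fails. Since $E$ is closed and upward closed, its slice at $c'$ is an arc $[p,t]$. Let $p'\preceq c'$ be the least parameter with $(p,p')\in E$. Then $(p,p')$ is a corner.

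Suppose this corner is Sturmian. If $p'\prec c'$, take $r$ slightly larger than $\rho$. The corner $\kappa(r)$ has first coordinate $\prec p$ and second coordinate $\prec c'$, which contradicts the choice of $p$. So $p'=c'$, and case 4 holds.

Otherwise $(p,p')=\mathbf h(Y)$ for a cycle $Y$. If $p\ne t$, Lemma 4 gives case 3.

It remains to consider $p=t$. Then $P_t$ is the only minimal set in $A_t\cap A_{c'}$. So every rational angle in this intersection lies in the grand orbit of $\theta_t$. We show that the intersection contains no irrational angle $x$.

If $c'$ is geometrically finite, we may take it to be PCF by (F1). Every cycle except $P_t$ meets $H=\Phi_t\cup\Phi_{c'}$, and $H$ has rational boundary. The orbit of $x$ avoids $H$ and has no barriers, contradicting Theorem 2.

If $c'$ is geometrically infinite, put $H=\Phi_t\cup\Phi_{t'}\cup I_{c'}$. By Lemma 4, every cycle other than $P_t$ and $P_{t'}$ meets $H$. By Lemma 3 and (F2), a tail $X$ of the orbit of $x$ avoids $H$. Choose the tail to avoid $\partial I_{c'}$ as well. Any barriers are then among the two points of $\partial I_{c'}$, and every orbit in $X$ accumulates at them. By Theorem 2, the orbit of $x$ enters an infinite minimal set. This set lies in $A_t\cap A_{c'}$, a contradiction.

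So case 2 holds. Cases 2–4 are mutually exclusive, because they prescribe different types for $p$. ∎

## 7. Proof of Theorem C

We have $\theta_i=\frac16$, and $\Phi_i$ is the arc $(\frac{11}{14},\frac1{14})$ containing $0$ [So, §5]. Also $A_{-2}=\mathbb T$, and the real vein is its own conjugate. Write $h$ and $h'$ for the heights on $V_1$ and $V_2$.

Since $m_{1/3}=\frac17$ and $M_{1/2}=\frac23$, we have $C_\rho\subset[\frac17,\frac23]$ exactly when $\frac13\le\rho\le\frac12$. Every invariant subset of $[\frac17,\frac23]$ lies in $A_i$.

**Heights on the real vein.** Let $Y\ne\{0\}$ be minimal, and let $d$ be its distance from $0$. Since $\sigma Y=Y$, its distance from $\frac12$ is $d/2$. Real minor arcs are symmetric about $\frac12$, so Lemma 4 gives
$$I_{h'(Y)}=\Big(\frac{1-d}2,\frac{1+d}2\Big).\tag{5}$$
Now let $Y\subset[\frac17,\frac23]$ be minimal, with minimum $m$ and maximum $M$. No orbit stays in $(\frac13,\frac23]$, so $m\le\frac13$ and $d=m$. For such sets, $h'(Y)$ is therefore a strictly decreasing function of $m$.

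**Heights on the vein to $i$.** Keep $Y\subset[\frac17,\frac23]$. If $M=\frac23$, then $Y=C_{1/2}=P_i$, so $h(Y)=i$, whose angle is $M/4$.

Suppose that $M<\frac23$. Both $(M+1)/2$ and $(M+2)/4$ exceed $M$. Taking preimages twice within $Y$ therefore gives $M/4\in Y$. The map $\sigma^2$ sends $(M/4,\frac27)$ onto the arc $(M,1+\frac17)$, which misses $Y$. So $Y$ avoids $(M/4,\frac27)$.

The arc $I_{h(Y)}$ contains $\frac16$, lies in $(\frac17,\frac27)$, avoids $Y$ and has an endpoint in $Y$. This endpoint is therefore $M/4$ or $\frac27$. In the latter case $Y=C_{1/3}$, the arc is $(\frac17,\frac27)$, and $M/4=\frac17$. So the left endpoint of $I_{h(Y)}$ is always $M/4$. Thus $h(Y)$ is a strictly increasing function of $M$.

In particular, the points $\mathbf h(C_\rho)=(p_\rho,q_\rho)$, for $\frac13\le\rho\le\frac12$, have the stated angles and are pairwise incomparable.

**There are no other corners.** Let $\mathbf h(Y)$ be a corner. The parameter $h(C_{1/3})$ is the root of the $\frac13$-limb, which is the least possible value of $h$. Hence $h'(Y)\preceq h'(C_{1/3})$, and (5) gives $d\ge\frac17$. Since $Y$ also avoids $\Phi_i$, we get $Y\subset[\frac17,\frac{11}{14}]$.

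The map $\sigma^2$ sends $[\frac34,\frac{11}{14})$ onto $[0,\frac17)$, and $\frac{11}{14}$ is strictly preperiodic. So $M=\max Y<\frac34$. If $M>\frac23$, then $\sigma^2M=4M-2>M$, which is impossible. Thus $Y\subset[\frac17,\frac23]$.

By Lemma 1, $[\min Y,\max Y]$ contains some $C_\rho$, and necessarily $\frac13\le\rho\le\frac12$. By the monotonicity of the two heights, $\mathbf h(C_\rho)\preceq\mathbf h(Y)$, so equality holds.

Thus every corner is one of the points $(p_\rho,q_\rho)$. Each of these points lies above a corner and they are pairwise incomparable, so all of them are corners. For irrational $\rho$ we have $M_\rho/4=0.001s_\rho$. ∎

For irrational $\rho$, the parameter $q_\rho$ has angle $0.10s_\rho$. These are real parameters given by Douady's "magic formula" and studied by Blé; see [J2, Proposition 2.1].

**Infinitely many connections at a tip.** Sodré also asked whether case 2 always involves only finitely many direct connections [So, Question 2]. The answer is no, even for PCF parameters.

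Let $c_2$ be the real Misiurewicz parameter with angles $\frac5{12},\frac7{12}$. For $\frac13\le\rho<\frac12$ we have $m_\rho\le M_\rho/4<\frac16$. By (5), $q_{1/2}\prec c_2\prec q_\rho$. So the first connection along the vein to $i$ appears at the tip.

The tree $T_{c_2}$ is $[c_2,f_{c_2}(c_2)]$, and its preimage is $[c_2,-c_2]$. The extra segment is attached at the point with angles $\frac56$ and $\frac16$, so $\Phi_{c_2}$ is the arc $(\frac56,\frac16)$ containing $0$. For every $k\ge0$, the orbit of $0.(10)^k\overline{01}$ stays in $[\frac16,\frac23]$, and so avoids $\Phi_i\cup\Phi_{c_2}$. These angles give infinitely many direct connections.
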